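\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sch}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\Lh}[1]{\widehat{L^{#1}}}
\newcommand{\Hh}[2]{\widehat{H^{#1}_{#2}}}
\newcommand{\n}[2]{\|#1\|_{#2}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\ul}{\mathrm{uloc}}
\DeclareMathOperator{\im}{Im}
\newtheorem{lemma}{Lemma}
\newtheorem{satz}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\title[Cubic NLS in Fourier--Lebesgue spaces]{Global well-posedness of cubic NLS in the full subcritical range of Fourier--Lebesgue spaces and norm inflation at the endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cubic nonlinear Schr\"odinger (NLS) equation on the line, focusing or defocusing, is shown to be globally well-posed in the spaces $\Lh r$ with norm
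\[\n{u_0}{\Lh r}=\n{\widehat{u_0}}{L^{r'}},\qquad \frac1r+\frac1{r'}=1,\]
for all $1<r\le\infty$. For $r<\infty$ the norm of the solution grows at most polynomially. In the remaining, scaling critical case $r=1$ we prove norm inflation at every Schwartz datum. For $r>2$ the proof rests on a local conservation law, which also gives global bounds in the modulation spaces $M^{r,q}$, $2\le r<\infty$, $1\le q\le2$, for both signs of the nonlinearity.
\end{abstract}

\maketitle

\section{Introduction and main results}

We study the Cauchy problem
\begin{equation}\label{nls}
iu_t+u_{xx}=2\sigma|u|^2u,\qquad u(0,x)=u_0(x),\quad x\in\R,
\end{equation}
which is defocusing for $\sigma=1$ and focusing for $\sigma=-1$. Its global well-posedness in $L^2$ is due to Y.~Tsutsumi \cite{T87}. After Vargas and Vega \cite{VV01} had constructed global solutions of infinite mass, Gr\"unrock \cite{G05} treated data in the spaces $\Hh rs$ given by
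\[\n{u_0}{\Hh rs}=\n{\jb\xi^s\widehat{u_0}}{L^{r'}},\qquad \Lh r:=\Hh r0 .\]
Put $\n u{X^r_{s,b}}=\n{\jb\xi^s\jb{\tau+\xi^2}^b\widehat u}{L^{r'}_{\xi\tau}}$, and let $X^r_{s,b}(\delta)$ be the space of restrictions to $|t|\le\delta$. His local result, whose proof is insensitive to the sign of $\sigma$, is the following.

\setcounter{satz}{-1}
\begin{satz}[{\cite[Theorem 1]{G05}}]\label{t0}
Let $s\ge0$ and $1<r<\infty$. There is $b>\frac1r$ such that for $u_0\in\Hh rs$ problem \eqref{nls} has a unique solution $u\in X^r_{s,b}(\delta)\subset C([-\delta,\delta],\Hh rs)$, where $\delta>0$ depends only on a bound for $\n{u_0}{\Hh rs}$. The solution is a locally Lipschitz function of $u_0$.
\end{satz}

For $r=\infty$ the same holds with uniqueness in $C([-\delta,\delta],\Hh\infty s)$, because $\Hh\infty s$ is a Banach algebra. In \cite[Theorem 4]{G05} the solutions are extended globally for $\frac53<r\le2$, with
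\begin{equation}\label{old}
\n{u(t)-e^{it\partial_x^2}u_0}{L^2}\le C\jb t^{\frac{r'-2}{10-4r'}+}.
\end{equation}
(An exponent $a+$ stands for any number larger than $a$.) The case $r=1$, which is invariant under scaling, is posed there as an open problem.

Much of the later work is formulated in modulation spaces. Fix a real even $\chi\in C_c^\infty(-1,1)$ with $\sum_{k\in\Z}\chi(\cdot-k)=1$, let $P_k$ be the Fourier multiplier with symbol $\chi(\cdot-k)$, and set $\n f{M^{r,q}}=\n{(\n{P_kf}{L^r})_k}{\ell^q}$. Then
\begin{equation}\label{emb}
\Lh r\subset M^{2,r'}\quad(r\le2),\qquad\qquad \Lh r\subset M^{r,r'}\subset L^r\quad(r\ge2).
\end{equation}
Building on the conserved quantities of Killip, Vi\c san and Zhang \cite{KVZ18}, Oh and Wang \cite[Theorem 1.2(i)]{OW20} proved that for $2\le p<\infty$ and both signs all Schwartz solutions obey
\begin{equation}\label{ow}
\sup_{t\in\R}\n{u(t)}{M^{2,p}}\le C_p(1+\n{u_0}{M^{2,p}})^{\frac p2-1}\n{u_0}{M^{2,p}}.
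\end{equation}
With the local theory of S.~Guo \cite{Guo17} this gives a global solution for $u_0\in\Lh r$, $1<r<2$, but only with values in the larger space $M^{2,r'}$. The theorem of Harrop-Griffiths, Killip and Vi\c san \cite{HKV24} on $H^s$, $s>-\frac12$, likewise does not control the $\Lh r$-norm.

For $r>2$ the data decay slowly and in general belong to no $H^s$. Here global results were known for $r$ close to $2$ (Hyakuna and M.~Tsutsumi \cite{HT12} in $\Lh r$, Chaichenets, Hundertmark, Kunstmann and Pattakos \cite{CHKP17} in $M^{r,r'}$), or for data with additional derivatives \cite{DSS21,S22,K23}. Very recently Klaus \cite{K26} obtained global well-posedness of the defocusing equation in $M^{\infty,1}$, and Kotani, Wang, Xu and Zhang \cite{KWXZ26} treated both signs for data with five derivatives in that space. These spaces do not contain $\Lh r$ if $r<\infty$. The Wiener algebra $\Lh\infty$ is contained in $M^{\infty,1}$, but \cite{K26} neither covers the focusing sign nor asserts persistence in $\Lh\infty$.

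Our first two theorems decide the question on the whole scale $1\le r\le\infty$.

\begin{satz}\label{t1}
Let $\sigma=\pm1$, $s\ge0$ and $1<r\le\infty$. For every $u_0\in\Hh rs$ the local solution of \eqref{nls} extends to a solution $u\in C(\R,\Hh rs)$, and for every $T>0$ the map $u_0\mapsto u\in C([-T,T],\Hh rs)$ is locally Lipschitz continuous. If $r<\infty$, then
\[\n{u(t)}{\Lh r}\le C\jb t^{A}\]
with $A=A(r)$ and $C=C(r,\n{u_0}{\Lh r})$. For $r<2$ one can take $A=\frac{r'}2$.
\end{satz}

Data in the Schwartz class $\Sch$ have global solutions in $C^\infty(\R,\Sch)$, which we call Schwartz solutions. Already these behave badly in the critical norm.

\begin{satz}\label{t2}
Let $\sigma=\pm1$, $u_*\in\Sch$, $t_0\ne0$ and $\eta>0$. Then there is a Schwartz solution $u$ of \eqref{nls} with
\[\n{u_0-u_*}{\Lh1}<\eta\qquad\text{and}\qquad\n{\widehat u(t_0)}{L^2(-\frac12,\frac12)}>\frac1\eta .\]
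\end{satz}

Thus the flow is unbounded on every ball of $(\Sch,\n\cdot{\Lh1})$, even when it is measured in $H^s$ for an arbitrary $s\in\R$. Moreover, no bound like \eqref{ow} holds for $p=\infty$. Ill-posedness for the particular datum $\delta_0\in\Lh1$ was shown by Kenig, Ponce and Vega \cite{KPV01}, and blow-up in a class of critical data was studied in \cite{BLTV24}. Norm inflation is known in critical spaces of negative regularity \cite{Ki19,HKV24}, but to our knowledge it was not known in $\Lh1$. From \cite[Appendix A]{HKV24} we borrow the idea of superposing distant rescaled copies of a solution whose mean is zero initially but not later. To keep the data small in $\Lh1$ we give each copy its own scale, and so we have to show that the mean never decays again.

Next we lower the exponent in \eqref{old} and find the exact range in which an estimate of this kind holds.

\begin{satz}\label{t3}
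Let $\sigma=\pm1$, $u_0\in\Lh r$ and $z(t)=u(t)-e^{it\partial_x^2}u_0$. If $\frac65<r<2$, then
\[\n{z(t)}{L^2}\le C\jb t^{\frac{r'-2}{\min(4,\,2r'-2)}+},\]
where $C$ depends on $u_0$ only through $\n{u_0}{\Lh r}$. If $1<r\le\frac65$ and $t\neq0$, then $\n{z(t)}{L^2}$ is unbounded on the Schwartz data in any ball around $0$ in $\Lh r$.
\end{satz}

The main step towards Theorem \ref{t1} for $r>2$ is the following a priori estimate.

\begin{satz}\label{t4}
Let $\sigma=\pm1$, $2\le r<\infty$ and $1\le q\le2$. Every Schwartz solution of \eqref{nls} satisfies
\[\n{u(t)}{M^{r,q}}\le C_{r,q}\jb t^{r-2}(1+\n{u_0}{M^{r,q}})^{2r}.\]
\end{satz}

In particular the local solutions in $M^{r,q}$, $2\le r<\infty$, $1\le q\le r'$, obtained by Klaus \cite[Section 4]{K23} are global for both signs. The case $r=2$ of Theorem \ref{t4} is contained in \cite{OW20,K23}.

The work closest to our proof of Theorem \ref{t4} is \cite{K26}. There a positive conserved density is built from the Riccati equation of the Zakharov--Shabat system, its decay in frequency is improved by cancellations in the spectral parameter, and it is integrated over large moving windows whose size is coupled to the scaling. We use the same ingredients; see also \cite{HKV24} for local conservation laws and \cite{OW20} for the summation over Galilean boosts. The new point is that we take an $\ell^r$-sum over the windows. For $r<\infty$ the mass in a window can then be made small by scaling, although the length of the window is comparable to the rescaled time. This makes the sign of $\sigma$ irrelevant and admits $q>1$.

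Section 2 contains two trilinear estimates, which later convert bounds in modulation spaces into bounds in $\Lh r$. Theorem \ref{t4} is proved in section 3, the negative results in section 4, and the global results in section 5. We do not claim that the growth exponents are optimal. For $r=\infty$ our bound depends on the profile of $u_0$ and not just on its norm. The derivative NLS equation, also studied in \cite{G05}, is not considered here.

We write $\widehat f(\xi)=\int e^{-ix\xi}f\,dx$ and $S(t)=e^{it\partial_x^2}$. The symmetry $u\mapsto\overline u(-t)$ allows us to restrict attention to $t\ge0$ whenever convenient.

\section{Key estimates}

Both lemmas concern the trilinear expression
\[\mathcal N_t(u_1,u_2,u_3)=S(-t)\big(S(t)u_1\,\overline{S(t)u_2}\,S(t)u_3\big),\]
whose Fourier transform at $\xi$ equals
\begin{equation}\label{tri}
\frac1{(2\pi)^2}\iint e^{2itxy}\,\widehat{u_1}(\xi+x)\,\overline{\widehat{u_2}(\xi+x+y)}\,\widehat{u_3}(\xi+y)\,dx\,dy .
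\end{equation}

\begin{lemma}\label{l1}
If $T\ge1$ and $I$ is an interval of length at most $T$, then
\[\Big\|\int_I\mathcal N_t(u_1,u_2,u_3)\,dt\Big\|_{\Lh\infty}\lesssim T\prod_{i=1}^3\n{u_i}{L^2}.\]
Any one of the three $L^2$-norms may be replaced by the norm of $\Lh\infty$.
\end{lemma}

\begin{proof}
Let $f_i=|\widehat{u_i}|$. Since $|\int_Ie^{2itxy}dt|\lesssim T(1+|xy|)^{-1}$, we have to estimate
\[\iiint\frac{f_1(\eta-y)f_2(\eta)f_3(\eta-x)}{1+|xy|}\,d\eta\,dx\,dy .\]
After the substitution $y\mapsto1/y$, Hilbert's inequality reads
\begin{equation}\label{hil}
\iint\frac{|f(x)g(y)|}{1+|xy|}\,dx\,dy\lesssim\n f{L^2}\n g{L^2}.
\end{equation}
If $f_2\in L^1$, we apply \eqref{hil} for fixed $\eta$. The cases $f_1\in L^1$ and $f_3\in L^1$ are symmetric. In the first one we fix $\xi_1=\eta-y$ and are left with
\[\iint\frac{f_2(\xi_1+y)f_3(\xi_1+y-x)}{1+|xy|}\,dx\,dy .\]
Where $|x|\le2|y|$, the denominator is at least $1+x^2/2$, and Cauchy--Schwarz in $y$ suffices. Elsewhere $|y-x|\le\frac32|x|$, and we use \eqref{hil} in the variables $y$ and $y-x$.

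If all $f_i$ are in $L^2$, symmetry reduces matters to the region $|y|\le|x|$. Cauchy--Schwarz in $x$ and then in $\eta$ gives the bound $c\prod\n{f_i}{L^2}\int|y|^{-\frac12}\jb y^{-1}dy$.
\end{proof}

As in \cite[Lemma 2]{G05}, we now restrict \eqref{tri} to level sets of the phase. For $f_i\ge0$ and $\nu\in\R$ let
\[\T_\nu(f_1,f_2,f_3)(\xi)=\iint_{|2xy-\nu|\le1}f_1(\xi+x)f_2(\xi+x+y)f_3(\xi+y)\,dx\,dy .\]
With $I_k=[k-\frac12,k+\frac12)$ we put $\n f{\ell^qL^2}=\n{(\n f{L^2(I_k)})_k}{\ell^q}$, so that $\n u{M^{2,q}}\sim\n{\widehat u}{\ell^qL^2}$.

\begin{lemma}\label{l2}
Let $2<p<\infty$ and $\max(1,\frac p3)<q\le p$. There is $\gamma\in(0,1)$ such that for all $\nu\in\R$ and $0<\kappa\le1$
\begin{align}
\n{\T_\nu(f_1,f_2,f_3)}{\ell^qL^2}&\lesssim\jb\nu^{-\gamma}\prod_{i=1}^3\n{f_i}{\ell^pL^2},\label{ta}\\
\kappa^{1-\frac2p}\n{\T_\nu(f_1,f_2,f_3)}{L^p}&\lesssim\jb\nu^{-\gamma}\prod_{i=1}^3\big(\n{f_i}{\ell^pL^2}+\kappa\n{f_i}{L^p}\big).\label{tb}
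\end{align}
\end{lemma}

\begin{proof}
Let $\T^{m,n}$ be the contribution of
\[\Omega=\{(x,y)\in I_m\times I_n:|2xy-\nu|\le1\}.\]
By symmetry it is enough to sum over $|n|\le|m|$. If $\Omega\neq\emptyset$, then $|2mn-\nu|\le2|m|+2$. Hence $\jb m\gtrsim\jb\nu^{1/2}$, and $n$ lies in a set $\Gamma_m$ of at most five integers. The sections of $\Omega$ have measure $O(\jb m^{-1})$ in the following directions:
\begin{itemize}
\item[i)] for fixed $x$;
\item[ii)] for fixed $y$, if $|n|\ge|m|/2$;
\item[iii)] for fixed $x+y$, if $|n|<|m|/2$.
\end{itemize}
Indeed, the derivatives of $2xy$ along these sections are $2x$, $2y$ and $2(x-y)$, and for bounded $m$ there is nothing to prove.

Let $a_i(k)$ and $b_i(k)$ be the $L^2$- and $L^p$-norms of $f_i$ on $[k-2,k+2]$. In the next three estimates the sequences with index $1$, $2$, $3$ are evaluated at $k+m$, $k+m+n$, $k+n$, respectively. We test $\T^{m,n}$ against $f_0\in L^2(I_k)$ and apply Cauchy--Schwarz to the products $f_0f_1$ and $f_2f_3$. In the second factor we take $\xi+y$ as a new variable. Integrating first in $y$ and using i) in both factors, we get
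\begin{equation}\label{b2}
\n{\T^{m,n}}{L^2(I_k)}\lesssim\jb m^{-1}a_1a_2a_3 .
\end{equation}
Now fix $\xi\in I_k$. If $|n|<|m|/2$, then i), iii) and H\"older's inequality give
\[\iint_\Omega f_1^2\lesssim\jb m^{-1}a_1^2,\qquad\iint_\Omega f_2^2f_3^2\lesssim\jb m^{-1+\frac2p}a_2^2b_3^2 .\]
If $|n|\ge|m|/2$, then ii) and i) give in the same way
\[\iint_\Omega f_3^2\lesssim\jb m^{-1}a_3^2,\qquad\iint_\Omega f_1^2f_2^2\lesssim\jb m^{-1+\frac2p}a_1^2b_2^2 .\]
So $\n{\T^{m,n}}{L^\infty(I_k)}\lesssim\jb m^{-1+\frac1p}a_1(a_2b_3+b_2a_3)$. Together with \eqref{b2} this yields
\begin{equation}\label{bp}
\n{\T^{m,n}}{L^p(I_k)}\lesssim\jb m^{-\frac1{p'}-\frac2{p^2}}a_1(a_2c_3+c_2a_3),\qquad c_i=a_i^{\frac2p}b_i^{1-\frac2p}.
\end{equation}

It remains to sum. For nonnegative sequences $d_i$ and dyadic $N\ge1$ let
\[\Sigma_N(k)=\sum_{N\le\jb m<2N}\ \sum_{n\in\Gamma_m}d_1(k+m)d_2(k+m+n)d_3(k+n).\]
This sum has $O(N)$ terms, and the map $(k,m,n)\mapsto(k+m,k+m+n,k+n)$ is injective. Thus H\"older's inequality gives $\n{\Sigma_N}{\ell^p}\lesssim N^{1/p'}\prod\n{d_i}{\ell^p}$. Estimating term by term gives $\n{\Sigma_N}{\ell^{q_0}}\lesssim N\prod\n{d_i}{\ell^p}$ for $q_0=\max(1,\frac p3)$. Consequently $\n{\Sigma_N}{\ell^q}\lesssim N^{1-\theta}\prod\n{d_i}{\ell^p}$ with some $\theta>0$.

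Summing \eqref{b2} over $N\gtrsim\jb\nu^{1/2}$ proves \eqref{ta}. Summing \eqref{bp} proves \eqref{tb}, because
\[\kappa^{1-\frac2p}\n{c_i}{\ell^p}\lesssim\n{f_i}{\ell^pL^2}^{\frac2p}(\kappa\n{f_i}{L^p})^{1-\frac2p}.\qedhere\]
\end{proof}

\section{A priori bounds in modulation spaces -- Proof of Theorem \ref{t4}}

\subsection{A local conservation law}

Let $\n f\ul=\sup_y\n f{L^2(y,y+1)}$. For $\zeta=\alpha-i\omega$ with $\alpha>\frac12$, let $G_\zeta=(\partial_x+\zeta)^{-1}$ be convolution with $e^{-\zeta x}1_{x>0}$. Then
\begin{equation}\label{Ginf}
\n{G_\zeta f}{L^\infty}\lesssim\n f\ul .
\end{equation}

\begin{lemma}\label{l3}
Let $u$ be a Schwartz solution such that $\n{u(t)}\ul$ is smaller than a suitable absolute constant on a compact time interval. On this interval the equation
\begin{equation}\label{ric}
g=G_\zeta(u-\sigma\overline ug^2)
\end{equation}
has a unique solution with $\n g{L^\infty}\le\frac12$. It is smooth in $(t,x)$ and holomorphic in $\zeta$, and $h=\partial_\zeta g$ satisfies
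\begin{equation}\label{rich}
h=-G_\zeta(g+2\sigma\overline ugh).
\end{equation}
With $D=1-\sigma|g|^2$ and
\[\rho=\frac{(1+\sigma|g|^2)|h|^2}{D^3},\qquad j=\frac{2\im(h\overline g)}{D^2}-\frac{4\sigma|h|^2\im(\overline ug)}{D^3}\]
we have
\begin{equation}\label{cons}
(\partial_t+2\omega\partial_x)\rho+\partial_xj=0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Ginf}, the right hand side of \eqref{ric} defines a contraction on the ball of radius $\frac12$ in the bounded continuous functions. The implicit function theorem gives smoothness in $t$ and holomorphy in $\zeta$ with values in this space, and differentiating \eqref{ric} gives \eqref{rich}. The Riccati equation
\[g_x=u-\zeta g-\sigma\overline ug^2\]
shows that all derivatives of $g$ exist and are bounded in $x$.

We claim that
\begin{equation}\label{gt}
g_t=i\big[u_x-\zeta u+(\zeta^2-2\sigma|u|^2)g+\sigma(\overline u_x+\zeta\overline u)g^2\big].
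\end{equation}
Let $Q$ be the difference of the two sides. Differentiating in $x$ and inserting the Riccati equation, we find
\[Q_x=-(\zeta+2\sigma\overline ug)Q+\mathcal E-\sigma\overline{\mathcal E}g^2,\qquad\mathcal E=u_t-iu_{xx}+2i\sigma|u|^2u=0 .\]
(This is the zero curvature condition of Zakharov and Shabat \cite{ZS72}.) As $Q$ is bounded, $Q=-2\sigma G_\zeta(\overline ugQ)$. So $Q=0$ by \eqref{Ginf} and the smallness of $u$.

Write $\overline ug=X+iY$. The two differential equations for $g$ give
\begin{align*}
(|g|^2)_x&=2DX-2\alpha|g|^2,\\
(|g|^2)_t&=2D\im(\overline u_xg)-2\alpha(1+\sigma|g|^2)Y-2\omega DX+4\alpha\omega|g|^2,\\
Y_x&=\im(\overline u_xg)-\alpha Y+\omega X-2\sigma XY .
\end{align*}
Hence $(\partial_t+2\omega\partial_x)|g|^2=2DY_x+2\sigma Y(|g|^2)_x$, that is,
\begin{equation}\label{cons0}
(\partial_t+2\omega\partial_x)\frac{|g|^2}D=2\partial_x\frac{\im(\overline ug)}D .
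\end{equation}
We apply the real operator $\partial_\zeta\partial_{\overline\zeta}$ to \eqref{cons0}. Since $2\omega=i(\zeta-\overline\zeta)$ and
\[\partial_\zeta\frac{|g|^2}D=\frac{h\overline g}{D^2},\qquad\partial_\zeta\partial_{\overline\zeta}\frac{|g|^2}D=\rho,\qquad\partial_\zeta\partial_{\overline\zeta}\frac gD=\frac{2\sigma g|h|^2}{D^3},\]
the result is \eqref{cons}.
\end{proof}

The reason for differentiating is the following. A wave at distance $d$ from the frequency $\omega$ enters the current in \eqref{cons0} with weight $d^{-1}$, which is not summable. It enters $j$ with weight $d^{-3}$.

\subsection{Window norms}

Fix $2\le r\le\infty$, $1\le q\le2$ and $R\ge1$. In this subsection and the next, no constant depends on $R$. The function
\[\phi(x)=\frac{\sin^2x}{x^2}+\frac{\sin^2(x+1)}{(x+1)^2}\]
satisfies $|\phi'|\lesssim\phi\sim\jb x^{-2}$, and $\widehat\phi$ is supported in $[-2,2]$. Let $\phi_R(x)=\phi(x/R)$, let $\n\cdot*$ be the norm of $L^{r/2}(\R,dy/R)$, and define
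\[\n fW=\n f{W_R}=\n{\phi_R*|f|^2}*^{1/2},\qquad\n fZ=\n{(\n{P_kf}W)_k}{\ell^q}.\]

\begin{lemma}\label{l4}
The following estimates hold.
\begin{itemize}
\item[i)] $\n{K*f}W\le\n K{L^1}\n fW$ and $\n{\phi_R*|f_1f_2|}*\le\n{f_1}W\n{f_2}W$.
\item[ii)] $\n f\ul\lesssim\n fW\lesssim\min\big(\n f{L^2},R^{\frac12-\frac1r}\n f{L^r}\big)$.
\item[iii)] $\n{P_kf}{L^r}+\n{P_kf}{L^\infty}\lesssim\n{P_kf}W$.
\item[iv)] For $\Theta=\phi_R$ and for $\Theta=R\phi_R'$,
\[\n{\Theta*(f_1\overline{f_2})}*\lesssim\sum_{|l-l'|\le4}\n{P_lf_1}W\n{P_{l'}f_2}W .\]
In particular, $\n fW^2\lesssim\sum_l\n{P_lf}W^2\le\n fZ^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Part i) follows from translation invariance and Cauchy--Schwarz. Since $\phi\sim\jb x^{-2}$, Young's inequality in $\ell^{r/2}$ shows that
\[\n fW\sim\n{(\n f{L^2(nR,(n+1)R)})_n}{\ell^r},\]
which gives ii). As $r\ge2$, the right hand side dominates the same expression for $R=1$ up to a constant. Now iii) follows, because $P_kf=K*P_kf$ with $|K(x)|\lesssim\jb x^{-2}$. Finally, $\widehat\Theta$ is supported in $[-2,2]$, so $\Theta*(P_lf_1\overline{P_{l'}f_2})=0$ for $|l-l'|>4$. With $|\Theta|\lesssim\phi_R$ and i) this proves iv).
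\end{proof}

\subsection{Small solutions on long time intervals}

\begin{prop}\label{p1}
There are $\e_0,c_0\in(0,1)$, independent of $R\ge1$, such that every Schwartz solution with $\n{u_0}Z\le\e_0$ satisfies $\n{u(t)}Z\lesssim\n{u_0}Z$ for $|t|\le c_0R$.
\end{prop}

\begin{proof}
For $0\le t\le R$ let
\[a_k=a_k(t)=\sup_{0\le t'\le t}\n{P_ku(t')}W,\qquad\e=\e(t)=\n a{\ell^q}.\]
The function $\e(t)$ is continuous, since $u$ is a Schwartz solution. We show that, as long as $\e(t)$ is below a fixed small constant,
\begin{equation}\label{boot}
\e(t)\lesssim\e(0)+(t/R)^{\frac12}\e(t)+\e(t)^2 .
\end{equation}
The proposition then follows by continuity.

By Lemma \ref{l4} we have $\n u\ul\lesssim\n uW\lesssim\e$ on $[0,t]$, so Lemma \ref{l3} applies. We fix $k\in\Z$ and take $\zeta=1-ik$, $G=G_\zeta$. The operator $G$ has norm at most $1$ on $L^\infty$ and on $W$. Let $\widetilde\chi\in C_c^\infty$ be equal to $1$ on $[-1,1]$. For $n=1,2$ the multiplier $\widetilde\chi(\xi-l)(1+i(\xi-k))^{-n}$ has a kernel of $L^1$-norm $O(\jb{k-l}^{-n})$, and the kernel of $\chi(\xi-k)(1+i(\xi-k))^2$ has bounded $L^1$-norm. Therefore
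\begin{equation}\label{mult}
\n{P_lG^nu}W\lesssim\jb{k-l}^{-n}\n{P_lu}W,\qquad\n{P_ku}W\lesssim\n{G^2u}W .
\end{equation}
Put $\beta_k=\sum_l\jb{k-l}^{-1}a_l$. By Young's inequality,
\begin{equation}\label{beta}
\n\beta{\ell^{q_1}}\lesssim\e\qquad(q<q_1\le\infty).
\end{equation}

All of the following estimates hold uniformly on $[0,t]$. By \eqref{mult} and Lemma \ref{l4} iii), $\n{Gu}{L^\infty}+\n{Gu}W\lesssim\beta_k$. From \eqref{ric}, \eqref{rich} and \eqref{Ginf} we get
\[\n g{L^\infty}\le\n{Gu}{L^\infty}+c\e\n g{L^\infty}^2,\qquad\n h{L^\infty}\le\n g{L^\infty}+c\e\n g{L^\infty}\n h{L^\infty}.\]
So $\n g{L^\infty}+\n h{L^\infty}\lesssim\beta_k$. Using the two equations again, now with $u$ measured in $W$, we obtain
\begin{equation}\label{err}
\n{g-Gu}W+\n{h+G^2u}W\lesssim\e\beta_k^2,\qquad\n gW+\n hW\lesssim\beta_k .
\end{equation}
Next we write $j=-2\im(G^2u\,\overline{Gu})+\widetilde j$, where
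\[|\widetilde j|\lesssim|h+G^2u||g|+|G^2u||g-Gu|+|h||g|^3+|u||g||h|^2 .\]
By \eqref{beta}, \eqref{err} and Lemma \ref{l4} i), $\n{\phi_R*|\widetilde j|}*\lesssim\e\beta_k^3$. The quadratic part of $j$ is estimated by Lemma \ref{l4} iv) and \eqref{mult}. Altogether,
\begin{equation}\label{flux}
R\,\n{\phi_R'*j}*\lesssim\Big(\sum_l\jb{k-l}^{-\frac32}a_l\Big)^2+\e\beta_k^3 .
\end{equation}

The conservation law \eqref{cons} with $\omega=k$ gives
\[\frac d{dt'}\big[(\phi_R*\rho)(t',y+2kt')\big]=-(\phi_R'*j)(t',y+2kt').\]
Moreover $\rho\sim|h|^2$ for either sign, because $|g|\le\frac12$. We integrate in time, take the translation invariant norm $\n\cdot*$, and use \eqref{flux}. For $0\le t'\le t$ this yields
\[\n{h(t')}W\lesssim\n{h(0)}W+(t/R)^{\frac12}\Big(\sum_l\jb{k-l}^{-\frac32}a_l+\e^{\frac12}\beta_k^{\frac32}\Big).\]
In view of \eqref{mult} and \eqref{err} it follows that
\[a_k\lesssim\sum_l\jb{k-l}^{-2}a_l(0)+(t/R)^{\frac12}\sum_l\jb{k-l}^{-\frac32}a_l+\e^{\frac12}\beta_k^{\frac32}+\e\beta_k^2 .\]
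Taking the $\ell^q$-norm and using \eqref{beta} with $q_1=\frac{3q}2$ and $q_1=2q$, we arrive at \eqref{boot}.
\end{proof}

\subsection{Rescaling}

Let $T\ge1$, $0<\lambda\le1$ and $R=T/(c_0\lambda^2)$, and write $f_\lambda(x)=\lambda f(\lambda x)$. We claim that
\begin{gather}
\n{f_\lambda}Z\lesssim\min\big(\lambda^{\frac1r}T^{\frac12-\frac1r}\n f{M^{r,q}},\ \lambda^{\frac12}\n f{M^{2,q}}\big),\label{sc1}\\
\n f{M^{r,q}}\lesssim\lambda^{-2}\n{f_\lambda}Z .\label{sc2}
\end{gather}
Let $Q_k$ be the multiplier with symbol $\chi(\lambda\xi-k)$. Its kernel is uniformly bounded in $L^1$, we have $P_kf_\lambda=(Q_kf)_\lambda$, and $P_lQ_k=0$ unless $|\lambda l-k|\le2$. A change of variables and Lemma \ref{l4} give
\[\n{P_kf_\lambda}{W_R}=\lambda^{\frac12}\n{Q_kf}{W_{\lambda R}}\lesssim\lambda^{\frac12}\Big(\sum_{|\lambda l-k|\le2}\n{P_lf}{W_{\lambda R}}^2\Big)^{\frac12}.\]
Each $l$ occurs for at most five $k$. Since $q\le2$ and $\lambda R\sim T/\lambda$, Lemma \ref{l4} ii) yields \eqref{sc1}. Conversely,
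\[\n{P_lf}{L^r}\lesssim\sum_{|\lambda l-k|\le2}\n{Q_kf}{L^r}\lesssim\lambda^{-\frac1{r'}}\sum_{|\lambda l-k|\le2}\n{P_kf_\lambda}W .\]
Here each $k$ occurs for $O(1/\lambda)$ values of $l$, which proves \eqref{sc2}.

Now let $u$ be a Schwartz solution and $r<\infty$. We define $\lambda$ by
\[\lambda^{\frac1r}T^{\frac12-\frac1r}(1+\n{u_0}{M^{r,q}})=c\]
with a small constant $c$. By \eqref{sc1}, Proposition \ref{p1} applies to the solution $\lambda u(\lambda^2t,\lambda x)$ for $|t|\le c_0R=T\lambda^{-2}$. Then \eqref{sc2} gives $\n{u(t)}{M^{r,q}}\lesssim\lambda^{-2}$ for $|t|\le T$, and Theorem \ref{t4} is proved.

For $(r,q)=(\infty,1)$ we write $u_0=v_0+w_0$. We use the first bound in \eqref{sc1} for $w_0$ and the second one for $v_0$, with $\lambda^{1/2}(1+\n{v_0}{M^{2,1}})=c$. The same argument then gives a constant $c_1>0$ such that
\begin{equation}\label{infty}
T\n{w_0}{M^{\infty,1}}^2\le c_1\quad\Longrightarrow\quad\sup_{|t|\le T}\n{u(t)}{M^{\infty,1}}\lesssim(1+\n{v_0}{M^{2,1}})^4 .
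\end{equation}

\section{Ill-posedness in the critical case -- Proof of Theorem \ref{t2}}

\subsection{A solution that creates low frequencies}

Fix $\varphi\in\Sch$ such that $\widehat\varphi$ is positive on $(1,4)$ and zero elsewhere. Let $U$ be the solution with $U(0)=\e\varphi$, and put $\mu(t,\xi)=e^{it\xi^2}\widehat U(t,\xi)$. Hayashi and Naumkin \cite[Theorem 1.1]{HN98} proved, for either sign, that data of sufficiently small size $\e$ in the norm $\n{u_0}{H^1}+\n{xu_0}{L^2}$ have solutions with $\n{u(t)}{L^\infty}\lesssim\e\jb t^{-1/2}$. The asymptotic equation \eqref{ode} below also goes back to them. We include its derivation from the decay estimate.

\begin{lemma}\label{l5}
For small $\e>0$, uniformly in $t\ge1$ and $\xi\in\R$,
\begin{equation}\label{ode}
|\mu|\lesssim\e,\qquad\partial_t\mu=-\frac{i\sigma}{2\pi t}|\mu|^2\mu+O(\e^3t^{-\frac98}).
\end{equation}
Moreover, there are $t_1\ge1$ and $c>0$ such that $|\mu(t,\xi)|\ge c\e^3$ for all small $\e$, all $t\ge t_1$ and all $|\xi|\le\frac12$.
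\end{lemma}

\begin{proof}
The operator $J=x+2it\partial_x=S(t)xS(-t)$ commutes with $i\partial_t+\partial_x^2$, and $J(|U|^2U)=2|U|^2JU-U^2\overline{JU}$. By the decay estimate and Gronwall's lemma,
\[\n{JU(t)}{L^2}\lesssim\e t^{C\e^2}\le\e t^{\frac18}\qquad(t\ge1).\]
For $F\in\Sch$ and $f=S(-t)F$, the explicit kernel of $S(t)$ and Cauchy--Schwarz give
\begin{align*}
\big|e^{it\xi^2}\widehat F(\xi)-(4\pi it)^{\frac12}e^{-it\xi^2}F(2t\xi)\big|&=\Big|\int e^{-iy\xi}\big(1-e^{\frac{iy^2}{4t}}\big)f(y)\,dy\Big|\\
&\lesssim t^{-\frac14}\n{JF}{L^2}.
\end{align*}
Let $\widetilde\mu=(4\pi it)^{1/2}e^{-it\xi^2}U(t,2t\xi)$, so that $|\widetilde\mu|\lesssim\e$. The choice $F=U$ gives $|\mu-\widetilde\mu|\lesssim\e t^{-1/8}$. The choice $F=|U|^2U$ gives
\[\partial_t\mu=-2i\sigma e^{it\xi^2}\widehat F=-\frac{i\sigma}{2\pi t}|\widetilde\mu|^2\widetilde\mu+O(\e^3t^{-\frac98}).\]
This proves \eqref{ode}.

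On a fixed interval $[0,t_1]$ we have $U=\e S(t)\varphi+O_{t_1}(\e^3)$ in $H^1$. Hence $|U|^2U=\e^3|S(t)\varphi|^2S(t)\varphi+O_{t_1}(\e^5)$ in $L^1$, and by \eqref{tri}
\begin{multline}\label{pic}
\mu(t_1,\xi)=\e\widehat\varphi(\xi)+O_{t_1}(\e^5)\\
+\frac{\sigma\e^3}{(2\pi)^2}\iint\frac{1-e^{2it_1xy}}{xy}\,\widehat\varphi(\xi+x)\widehat\varphi(\xi+x+y)\widehat\varphi(\xi+y)\,dx\,dy .
\end{multline}
Let $|\xi|\le\frac12$. Then $\widehat\varphi(\xi)=0$, and $x,y\ge\frac12$ on the support of the integrand. The term $1$ contributes a positive continuous function of $\xi$ to the integral. The exponential contributes $O(1/t_1)$, by an integration by parts in $x$. The main term in \eqref{ode} does not change $|\mu|$. So for $t\ge t_1$
\[|\mu(t,\xi)|\ge\e^3\big(2c-Ct_1^{-\frac18}-C_{t_1}\e^2\big)\]
with $c>0$ and $C$ independent of $t_1$ and $\e$. We choose first $t_1$ large and then $\e$ small.
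\end{proof}

\subsection{Superposition of different scales}

We may assume $t_0>0$. Fix $\e$ so small that Lemma \ref{l5} applies and $\e\n{\widehat\varphi}{L^\infty}<\eta$. Choose $\lambda_0\ge1$ with $\lambda_0^2t_0\ge t_1$, and set
\[\lambda_n=4^n\lambda_0,\qquad U_n(t,x)=\lambda_nU(\lambda_n^2t,\lambda_nx)\qquad(n\ge1).\]
Then $\widehat{U_n}(t,\xi)=\widehat U(\lambda_n^2t,\xi/\lambda_n)$. The function $\widehat{U_n}(0)$ vanishes outside $(\lambda_n,4\lambda_n)$, and these intervals are disjoint. On the other hand, $|\widehat{U_n}(t_0,\xi)|\ge c\e^3$ for $|\xi|\le\frac12$ and every $n\ge1$.

Let $U_0$ be the solution with datum $u_*$, and put
\[V_L(t,x)=\sum_{n=0}^NU_n(t,x-nL).\]
Let $u_L$ be the solution with $u_L(0)=V_L(0)$. Then $\n{u_L(0)-u_*}{\Lh1}=\e\n{\widehat\varphi}{L^\infty}<\eta$ for all $N$ and $L$.

Fix $N$ and let $L\to\infty$. By conservation of mass and energy, $u_L$ and $V_L$ are bounded in $L^\infty_tH^1_x$, hence in $L^\infty_{tx}$, uniformly in $L$. Furthermore, $V_L$ solves the equation up to an error made of products of distant translates, which tends to zero in $C([0,t_0],L^2)$. Gronwall's lemma gives $\n{u_L(t_0)-V_L(t_0)}{L^2}\to0$. The Riemann--Lebesgue lemma, applied to the mixed terms, now shows that
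\[\lim_{L\to\infty}\n{\widehat{u_L}(t_0)}{L^2(-\frac12,\frac12)}^2=\sum_{n=0}^N\n{\widehat{U_n}(t_0)}{L^2(-\frac12,\frac12)}^2\ge Nc^2\e^6 .\]
Taking $N$ and then $L$ large proves Theorem \ref{t2}.

\subsection{The second assertion of Theorem \ref{t3}}

Let $p=r'\ge6$ and $t_0>0$. By \eqref{pic} with $t_1=1$ and by \eqref{ode}, we have $|\mu(t)-\e\widehat\varphi|\lesssim\e^3(1+\log t)$ for $t\ge1$. Inserting this into \eqref{ode} gives
\[\mu(t)-\e\widehat\varphi=-\frac{i\sigma}{2\pi}\e^3\widehat\varphi^{\,3}\log t+O(\e^3+\e^5\log^2t).\]
Take $\e=\eta\lambda^{-1/p}$ with $\eta>0$ fixed and $\lambda\to\infty$. The solution $\lambda U(\lambda^2t,\lambda x)$ has initial norm $\eta\n\varphi{\Lh r}$, while
\[\n{z(t_0)}{L^2}\gtrsim\lambda^{\frac12}\n{\mu(\lambda^2t_0)-\e\widehat\varphi}{L^2(1,4)}\gtrsim\eta^3\lambda^{\frac12-\frac3p}\log\lambda\longrightarrow\infty .\]

\section{Global well-posedness for $1<r\le\infty$ -- Proof of Theorems \ref{t1} and \ref{t3}}

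In the first four subsections $u$ is a Schwartz solution, and $p=r'$. The case $r=2$ is covered by the conservation of mass.

\subsection{Splitting of the data for $r>2$}

Fix $T\ge1$. We write $u_0=v_0+w_0$ with Schwartz functions $v_0$, $w_0$ such that
\begin{equation}\label{small}
T\n{w_0}{\Lh\infty}^2\le c_2
\end{equation}
for a small absolute constant $c_2$.

For $r<\infty$ we cut $\widehat{u_0}$ according to its size, as in \cite[Section 5.1]{G05}. Here, however, the large values form the part that is not estimated in $L^2$. Let $\vartheta$ be smooth with $0\le\vartheta\le1$, $\vartheta=0$ on $[0,1]$ and $\vartheta=1$ on $[4,\infty)$. Put $\widehat{w_0}=\widehat{u_0}\,\vartheta(|\widehat{u_0}|^2/N^2)$. With $B=1+\n{u_0}{\Lh r}$ we have
\[\n{\widehat{w_0}}{L^1}\le N^{1-p}B^p,\qquad\n{\widehat{v_0}}{L^2}^2\le(2N)^{2-p}B^p .\]
We take $N=C(T^{1/2}B^p)^{1/(p-1)}$, which ensures \eqref{small}. A quantity will be called \emph{controlled} if it is at most $C(TB)^A$ with $C$ and $A$ depending only on $r$.

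For $r=\infty$ we fix $u_*\in\Lh\infty$ and then $v_0\in\Sch$ with $T\n{u_*-v_0}{\Lh\infty}^2<c_2$. Now \eqref{small} holds, with this one function $v_0$, for all Schwartz data $u_0$ in a neighbourhood of $u_*$. In this case \emph{controlled} means bounded in terms of $T$ and $v_0$.

In both cases $\n{v_0}{L^2}$, $\n{v_0}{\Lh r}$ and $\n{w_0}{\Lh r}$ are controlled. Let $w$ be the solution with datum $w_0$. Young's inequality gives $\n{|w|^2w}{\Lh\rho}\lesssim\n w{\Lh\infty}^2\n w{\Lh\rho}$ for all $\rho$. So by \eqref{small} and a continuity argument,
\begin{equation}\label{w}
\n{w(t)}{\Lh\infty}\lesssim T^{-\frac12},\qquad\n{w(t)}{\Lh r}\le2\n{w_0}{\Lh r}\qquad(0\le t\le T).
\end{equation}
By \eqref{emb} and Theorem \ref{t4} with $q=r'$, or by \eqref{infty} if $r=\infty$, the quantity
\[K=1+\sup_{0\le t\le T}\big(\n{u(t)}{L^r}+\n{w(t)}{L^r}\big)\]
is controlled.

\subsection{Growth of the mass of the difference}

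The function $v=u-w$ solves
\[iv_t+v_{xx}=F:=2\sigma(|u|^2u-|w|^2w),\qquad|F|\lesssim(|u|^2+|w|^2)|v| .\]
Let $M=\sup_{0\le t\le T}\n{v(t)}{L^2}$. We use Strichartz' estimates with the admissible pairs $(6,6)$ and $(2r,\rho)$, where $\frac1\rho=\frac12-\frac1r$. On an interval $I\subset[0,T]$, H\"older's inequality gives
\[\n v{L^6_IL^6}+\n v{L^{2r}_IL^\rho}\lesssim M+\n F{L^{(2r)'}_IL^{\rho'}}\lesssim M+|I|^{1-\frac1r}K^2\n v{L^{2r}_IL^\rho}.\]
The last term can be absorbed if $|I|\le cK^{-4}$. Adding up such intervals, we get
\begin{equation}\label{l6}
\n v{L^6([0,T]\times\R)}^6\lesssim TK^4M^6 .
\end{equation}

Since $F=2\sigma(|u|^2v+(|u|^2-|w|^2)w)$ and the first term does not change the mass, \eqref{w} implies
\begin{equation}\label{mass}
\frac d{dt}\n v{L^2}^2\lesssim\int\big(|w||v|^3+|w|^2|v|^2\big)dx\lesssim\n v{L^3}^3+T^{-1}\n v{L^2}^2 .
\end{equation}
If $r=\infty$, then $\n v{L^3}^3\le K\n v{L^2}^2$, and $M$ is controlled by Gronwall's lemma. If $r<\infty$, then \eqref{mass} gives $M^2\lesssim\n{v_0}{L^2}^2+\int_0^T\n v{L^3}^3dt$. By H\"older's inequality and \eqref{l6},
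\[\int_0^T\n v{L^3}^3dt\lesssim\begin{cases}TM^{2\theta}K^{3-2\theta},&\theta=\frac{r-3}{r-2},\quad\text{if }3\le r<\infty,\\[2pt](TK^4M^6)^\theta(TK^r)^{1-\theta},&\theta=\frac{3-r}{6-r},\quad\text{if }2<r<3 .\end{cases}\]
In both lines the power of $M$ is less than $2$, so $M$ is controlled. Using \eqref{l6} once more, we conclude that
\[V=\n{v_0}{L^2}+\int_0^T\big\||v|^3+|w|^2|v|\big\|_{L^2}\,dt\]
is controlled.

\subsection{The $\Lh r$-norm for $r>2$}

By Duhamel's formula,
\[v(t)=\int_{[0,t]}S(t)\,dm(t'),\qquad dm(t')=v_0\,d\delta_0(t')-iS(-t')F(t')\,dt' .\]
The $L^2$-valued measure $m$ has total variation $O(V)$ on $[0,T]$. In the same way $w$ is represented by an $\Lh\infty$-valued measure, whose total variation is $O(1)$ by \eqref{w}. We split $F=F_1+F_2$ with
\[F_1=2\sigma(2|w|^2v+w^2\overline v),\qquad F_2=2\sigma(|v|^2v+2|v|^2w+v^2\overline w),\]
and insert these representations into $F_2$. By Fubini's theorem, $\int_0^tS(-t')F_2(t')\,dt'$ becomes a superposition of the integrals in Lemma \ref{l1}, taken over intervals $[\max(t_1',t_2',t_3'),t]$. Each has at most one factor coming from $w$. Therefore
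\[\Big\|\int_0^tS(-t')F_2(t')\,dt'\Big\|_{\Lh\infty}\lesssim T(V^3+V^2).\]
The $L^2$-norm of the same integral is $O(V)$, so its $\Lh r$-norm is controlled. By Young's inequality and \eqref{w}, $\n{F_1}{\Lh r}\lesssim T^{-1}\n v{\Lh r}$. Gronwall's lemma now shows that $\sup_{0\le t\le T}\n{v(t)}{\Lh r}$ is controlled. By \eqref{w}, the same is true of $u$.

\subsection{The $\Lh r$-norm for $r<2$}

Now $2<p<\infty$. Let $q$ and $\gamma$ be as in Lemma \ref{l2}. By \eqref{ow} there is $B$, depending only on $r$ and $\n{u_0}{\Lh r}$, such that $1+\n{\widehat u(t)}{\ell^pL^2}\le B$ for all $t$. We claim that there are $\delta>0$ and $C$, depending only on $p$, $q$ and $B$, such that for $|t|\le\delta$
\begin{equation}\label{step}
\n{z(t)}{M^{2,q}}\le C,\qquad\n{z(t)}{\Lh r}\le C(1+\n{u_0}{\Lh r})^{1-\frac2p}.
\end{equation}

Put $\kappa=(1+\n{u_0}{\Lh r})^{-1}$ and $\n fE=\n{\widehat f}{\ell^pL^2}+\kappa\n f{\Lh r}$, so that $\n{u_0}E\le B$. For $F\in\Sch(\R^2)$ write $F(t)=\int e^{it\tau}F_\tau\,d\tau$. For any of our spatial norms $Y$ let
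\[\n F{A(Y)}=\int\n{F_\tau}Y\,d\tau\ \ge\ \sup_t\n{F(t)}Y .\]
This norm is invariant under dilations of $t$. Fix $\psi\in C_c^\infty(\R)$ with $\psi=1$ on $[-1,1]$. For $0<\delta\le1$ set
\[H(t)=\psi(t)\mathcal N_t(F(t),F(t),F(t)),\qquad\mathcal D_\delta F(t)=\psi(t/\delta)\int_0^tH(t')\,dt' .\]
The scalar function
\[\psi(t/\delta)\frac{e^{it\tau}-1}{i\tau}=\int_0^1t\psi(t/\delta)e^{i\theta t\tau}d\theta\]
has a Fourier transform in $t$ of $L^1$-norm $O(\min(\delta,|\tau|^{-1}))$. Hence
\[\n{\mathcal D_\delta F}{A(Y)}\lesssim\int\min(\delta,|\tau|^{-1})\n{H_\tau}Y\,d\tau .\]
By \eqref{tri} and the decay of $\widehat\psi$, we have, with $\tau^*=\tau_1-\tau_2+\tau_3$,
\[|\widehat{H_\tau}|\lesssim\int\jb{\tau-\tau^*-\nu}^{-2}\,\T_\nu\big(|\widehat{F_{\tau_1}}|,|\widehat{F_{\tau_2}}|,|\widehat{F_{\tau_3}}|\big)\,d\nu\,d\tau_1d\tau_2d\tau_3 .\]
We apply Lemma \ref{l2}. The $\nu$-integral is then $O(\jb{\tau-\tau^*}^{-\gamma})$, and by H\"older's inequality
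\[\sup_{\tau^*}\int\min(\delta,|\tau|^{-1})\jb{\tau-\tau^*}^{-\gamma}d\tau\lesssim\delta^{\frac\gamma2}.\]
It follows that, uniformly in $\kappa$,
\begin{equation}\label{duh}
\n{\mathcal D_\delta F}{A(M^{2,q})}+\kappa^{1-\frac2p}\n{\mathcal D_\delta F}{A(\Lh r)}\lesssim\delta^{\frac\gamma2}\n F{A(E)}^3 .
\end{equation}
Since $q\le p$ and $\kappa\le1$, the left hand side dominates $\n{\mathcal D_\delta F}{A(E)}$ up to a constant.

Let $f(t)=S(-t)u(t)$, and let $y(\delta)$ be the infimum of $\n F{A(E)}$ over all $F\in\Sch(\R^2)$ which agree with $f$ for $|t|\le\delta$. For such $F$, the function $\psi u_0-2i\sigma\mathcal D_\delta F$ also agrees with $f$ there. Thus
\[y(\delta)\lesssim B+\delta^{\frac\gamma2}y(\delta)^3 .\]
By dilation invariance, $y(\delta)$ is the corresponding seminorm for the interval $[-1,1]$, evaluated at $\psi(t)f(\delta t)$. This function depends continuously on $\delta\in[0,1]$ in $\Sch(\R^2)$. So $y$ is continuous, with $y(0+)\lesssim B$. We conclude that $y(\delta)\lesssim B$ for some $\delta$ depending only on $p$, $q$ and $B$. As $S(-t)z(t)=-2i\sigma\mathcal D_\delta F(t)$ for $|t|\le\delta$, the claim \eqref{step} follows from \eqref{duh}.

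The same $B$ serves at all times, so \eqref{step} can be applied starting from each $t=n\delta$. In each step $(1+\n{u(t)}{\Lh r})^{2/p}$ increases at most by a constant. Since $S(t)$ is an isometry in the norms involved, we obtain
\[\n{u(t)}{\Lh r}\le C\jb t^{\frac p2},\qquad\n{z(t)}{M^{2,q}}\le C\jb t,\qquad\n{z(t)}{M^{2,p}}\le C,\]
the last bound by \eqref{ow}. If $p<6$, we may take $q<2$, and H\"older's inequality gives
\[\n{z(t)}{L^2}\le C\jb t^\theta,\qquad\theta=\frac{\frac12-\frac1p}{\frac1q-\frac1p}.\]
As $q$ decreases to $\max(1,\frac p3)$, the exponent $\theta$ tends to $\frac{p-2}{\min(4,\,2p-2)}$. This is the estimate of Theorem \ref{t3} for Schwartz solutions.

\subsection{General data}

Let $1<r\le\infty$, $u_*\in\Lh r$ and $T\ge1$. We have shown that the Schwartz solutions with data in a neighbourhood of $u_*$ are uniformly bounded in $C([-T,T],\Lh r)$. They lie in the uniqueness class of the local theory, whose lifespan depends only on this bound. Approximate any datum in the neighbourhood by Schwartz functions. Applying the continuous dependence in finitely many steps of equal length, we see that its local solution extends to $[-T,T]$ and is the limit of the approximating solutions in $C([-T,T],\Lh r)$. On $[-T,T]$ the flow is a finite composition of local flows, hence locally Lipschitz. The growth bounds pass to the limit, the one for $\n{z(t)}{L^2}$ by Fatou's lemma. This proves Theorem \ref{t3}, and Theorem \ref{t1} for $s=0$.

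Finally, let $s>0$. Theorem \ref{t0} is proved by iteration from the estimate
\[\n{u_1u_2\overline{u_3}}{X^r_{0,0}}\lesssim\prod_{i=1}^3\n{u_i}{X^r_{0,b}},\qquad b>\tfrac1r,\]
see \cite[Corollary 3]{G05}. These norms depend only on the moduli of the Fourier transforms, and $\jb{\xi_1+\xi_2+\xi_3}^s\lesssim\sum\jb{\xi_i}^s$. Therefore
\[\n{u_1u_2\overline{u_3}}{X^r_{s,0}}\lesssim\sum_{i=1}^3\n{u_i}{X^r_{s,b}}\prod_{l\ne i}\n{u_l}{X^r_{0,b}}.\]
For $r=\infty$, Young's inequality gives the analogous estimate in $\Hh\infty s$. The iteration thus converges in the stronger norm on an interval whose length depends only on $\n{u_0}{\Lh r}$. So the case $s>0$ follows from the case $s=0$, and the proof of Theorem \ref{t1} is complete.

\end{document}
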